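\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.9in,bottom=0.9in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\title[Complete families of smooth space curves]{Complete families of smooth space curves \\ in every genus}
\author{Claude}
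\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic, we construct a nontrivial complete family of smooth nondegenerate curves in $\bbP^3$ of each genus $g\geqslant 2$. Rational and elliptic curves were excluded by Chang and Ran, so this determines the genera in which such families exist. The first examples, due to Benoist, have genus two.

We give two extensions. For $g\geqslant 2$ and $r\geqslant 3$, the maximal dimension of a complete family of smooth genus $g$ curves in $\bbP^r$ is exactly $r-2$. For every $m\geqslant 1$, there are nontrivial complete families of smooth nondegenerate canonically polarized $m$-folds in $\bbP^{2m+1}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textit{complete family of smooth curves} in $\bbP^r$ is a closed subscheme
\begin{equation}\label{intro family}
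\calC\subset \bbP^r\times B,
\end{equation}
smooth with connected one-dimensional fibers over an integral projective variety $B$. In such a family a curve moves without ever acquiring a singularity. One would like to know when this is possible, since it measures how far the Hilbert scheme of smooth curves is from being affine. The question is the embedded counterpart of the problem of complete subvarieties of $M_g$, and is discussed along with it in \cite{HM}.

Plane curves give easy examples, as one can move the plane. Examples in $\bbP^r$ with $r\geqslant 4$ are also plentiful, because a general projection of a one-parameter family to $\bbP^4$ embeds every fiber. The critical case is that of \textit{nondegenerate space curves}, i.e.~curves in $\bbP^3$ which lie in no plane. Here a general projection is expected to produce nodes on finitely many fibers.

Chang and Ran \cite{CR1,CR2} found strong restrictions in this case: the curves in a nontrivial complete family are neither rational nor elliptic, and the family has only one effective parameter. Existence remained open until Benoist \cite{Ben} constructed examples of genus $2$ and degree $5$, in a study relating the question to strong semistability of vector bundles on the base. This leaves the problem of deciding \textit{which genera occur}. We are not aware of any earlier example with $g\geqslant 3$.

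In this paper we solve this problem. The construction yields the following:
\begin{itemize}
\item nontrivial complete families of nondegenerate space curves in all genera $g\geqslant 2$ (Theorem \ref{intro thm genus});
\item the exact maximal dimension of a complete family of smooth curves of given genus $g\geqslant 2$ in $\bbP^r$ (Theorem \ref{intro thm dim});
\item complete families of $m$-folds in $\bbP^{2m+1}$, the largest projective space in which general projection is expected to fail for one-parameter families (Theorem \ref{intro thm higher}).
\end{itemize}

\subsection{Space curves}
We call \eqref{intro family} \textit{nontrivial} if the classifying map $B\to \Hilb(\bbP^r)$ is nonconstant, and \textit{effective} if it is finite.

\begin{theorem}\label{intro thm genus}
There is a nontrivial complete family of smooth nondegenerate curves of genus $g$ in $\bbP^3$ if and only if $g\geqslant 2$. For every $g\geqslant 2$ and every elliptic curve $B$, there is such a family over $B$ whose fibers have degree $2g+1$.
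\end{theorem}

The ``only if'' part is the theorem of \cite{CR1}, and the case $g=2$ is in \cite{Ben}. The new assertion is existence for all $g\geqslant 3$.

The idea is as follows. The classical elliptic quartic scroll in $\bbP^3$ is singular along two skew lines. Its normalization
$$\varphi\colon \Sigma\to \bbP^3$$
is a ruled surface over an elliptic curve, and the two lines are the images of two disjoint sections $\sigma_0,\sigma_1\subset \Sigma$. The only length two subschemes which $\varphi$ contracts lie in $\sigma_0$ or in $\sigma_1$. Hence $\varphi$ embeds every curve $C\subset \Sigma$ which meets each $\sigma_j$ in a single reduced point, and there are smooth curves of every positive genus with this property. For a suitable scroll, an elliptic curve acts on $\Sigma$ and preserves both sections. All translates of $C$ are then embedded as well, and they form the family.

\subsection{Families of maximal dimension}

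\begin{theorem}\label{intro thm dim}
Let $g\geqslant 2$ and $r\geqslant 3$. The maximal dimension of the base of an effective complete family of smooth genus $g$ curves in $\bbP^r$ is $r-2$. It is attained by a family of non-planar curves of degree $2g+1$.
\end{theorem}

The upper bound goes back to Chang and Ran \cite{CR2}. Our contribution is that it is sharp in each genus. We include short characteristic-free proofs of the two results of Chang and Ran which we use.

\subsection{Varieties of higher dimension}
The scroll has an analogue in every dimension, and we carry out the construction in this generality.

\begin{theorem}\label{intro thm higher}
Let $m\geqslant 1$ and $a\geqslant 2$. If $m\geqslant 2$, assume that $a$ is invertible in the ground field. Over every elliptic curve there is a nontrivial complete family of smooth connected nondegenerate $m$-folds in $\bbP^{2m+1}$ of degree $2ma+1$. The fibers have ample canonical bundle if $a\geqslant m+2$, and they are curves of genus $a$ if $m=1$.
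\end{theorem}

\subsection*{Related works and future directions}
The closest earlier work is \cite{Ben}, where the first families over elliptic curves were found. Producing complete families from translates of a curve is a standard device on abelian varieties, and the quartic scroll belongs to the classical theory of ruled surfaces \cite{Ed}. Curves in the numerical classes used below also appear, on a different elliptic ruled surface, in the work of Treibich and Verdier on elliptic solitons \cite{TV}.

Two questions are \textit{not} answered here. First, our families are isotrivial: the embedding varies, while the abstract curve does not. Whether there is a non-isotrivial complete family of smooth space curves is left open in \cite{Ben}, and we do not decide it. Second, each curve in our example for Theorem \ref{intro thm dim} spans a $\bbP^3$. We do not know whether the bound $r-2$ is attained, for all $r$, by curves which span $\bbP^r$.

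\subsection*{Notations and Conventions}
We work over an algebraically closed field $k$ of arbitrary characteristic. Numerical equivalence is denoted by $\equiv$. In intersection products we use the same letter for a line bundle and its first Chern class.

A morphism \textit{contracts} a finite subscheme if its restriction to that subscheme factors through $\Spec k$. We use the usual criterion that a morphism between projective $k$-schemes is a closed immersion if and only if it contracts no subscheme of length two. Complete families of smooth $m$-folds are defined as in \eqref{intro family}.

\section{Elliptic scrolls with a translation action}\label{sect scroll}

We construct a $\bbP^m$-bundle over an elliptic curve together with a map to $\bbP^{2m+1}$, and locate the subschemes which this map contracts.

\subsection{The projective bundle}

\begin{setting}\label{setting}
Fix integers $m\geqslant 1$, $a\geqslant 2$ and an elliptic curve $B$. Choose
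\begin{enumerate}
\item an integer $n>am$ which is invertible in $k$;
\item a point $\tau\in B$ of order $n$ and a primitive $n$-th root of unity $\zeta\in k$.
\end{enumerate}
Let a generator of $\Z/n$ act on $B\times \bbP^m$ by
$$(x,[z_0:z_1:\cdots:z_m])\mapsto (x+\tau,[z_0:\zeta z_1:\cdots:\zeta^mz_m]),$$
and put
$$\pi\colon \Sigma:=(B\times \bbP^m)/(\Z/n)\longrightarrow E:=B/\langle\tau\rangle. $$
\end{setting}

The action is free and linear, so $\Sigma$ is the projectivization of a vector bundle of rank $m+1$ on $E$. Let $Z_j\subset \Sigma$ be the image of $\{z_j=0\}$, and let $s_j$ be the canonical section of $\oO(Z_j)$. The restrictions of $s_0,\ldots,s_m$ to any fiber of $\pi$ are homogeneous coordinates on that fiber.

\begin{definition}
The \textit{directrices} of $\Sigma$ are the scheme-theoretic intersections
$$\sigma_j:=\bigcap_{i\neq j}Z_i,\qquad 0\leqslant j\leqslant m. $$
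\end{definition}

Each $\sigma_j$ is a section of $\pi$, and $s_j$ vanishes nowhere on it. Translation on the first factor of $B\times \bbP^m$ commutes with $\Z/n$, so it descends to an action
$$t_b\colon \Sigma\to\Sigma,\qquad b\in B. $$
The automorphism $t_b$ covers the translation of $E$ by the image $\bar b$ of $b$. It preserves every $Z_j$, and hence every directrix.

\begin{lemma}\label{lem eta}
There is a line bundle $\eta\in \Pic^0(E)$ of order exactly $n$ such that
\begin{equation}\label{equ eta}
\oO(Z_0)\cong \oO(Z_j)\otimes \pi^*\eta^j,\qquad 0\leqslant j\leqslant m.
\end{equation}
\end{lemma}
\begin{proof}
The line bundle $\oO(Z_0-Z_1)$ is trivial on the fibers of $\pi$, so it equals $\pi^*\eta$ for a unique $\eta\in\Pic(E)$. The rational function $z_jz_0^{j-1}/z_1^j$ is invariant. Hence $Z_0-Z_j$ is linearly equivalent to $j(Z_0-Z_1)$, which gives \eqref{equ eta}.

The bundle $\eta^i$ is trivial if and only if $i(Z_0-Z_1)$ is the divisor of a rational function on $\Sigma$. The pullback of such a function to $B\times \bbP^m$ is a constant multiple of $(z_0/z_1)^i$, which is invariant if and only if $n$ divides $i$. So $\eta$ has order $n$, and in particular degree zero.
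\end{proof}

We fix isomorphisms \eqref{equ eta}. Write $Z$ for the common numerical class of the $Z_j$, and $F$ for the class of a fiber of $\pi$. Pulling back along the \'etale cover $B\times \bbP^m\to\Sigma$, we find
\begin{equation}\label{equ numerics}
Z^{m+1}=0,\qquad Z^mF=1,\qquad F^2\equiv 0,\qquad K_\Sigma\equiv -(m+1)Z.
\end{equation}
For the same reason, $uZ+vF$ is ample whenever $u,v>0$.

\subsection{The map to projective space}
Fix a line bundle $M$ of degree two on $E$. For $0\leqslant j\leqslant m$, choose a basis $x_j,y_j$ of $H^0(E,M\otimes\eta^j)$. It has no common zero and defines a double cover
$$\alpha_j=[x_j:y_j]\colon E\to \bbP^1. $$
By \eqref{equ eta}, the products $s_jx_j$ and $s_jy_j$ are sections of
$$H:=\oO(Z_0)\otimes\pi^*M\equiv Z+2F.$$
These $2m+2$ sections are linearly independent and have no common zero, since the $s_j$ are coordinates on each fiber. We obtain a morphism
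\begin{equation}\label{equ phi}
\varphi=[s_0x_0:s_0y_0:\cdots:s_mx_m:s_my_m]\colon\Sigma\to \bbP^{2m+1},
\end{equation}
whose restriction to every fiber of $\pi$ is a linear embedding.

We group the coordinates of $\bbP^{2m+1}$ into $m+1$ \textit{blocks} of two, as in \eqref{equ phi}. Let $\ell_j$ be the line on which all blocks but the $j$-th vanish. The zero scheme on $\Sigma$ of the $i$-th block is $Z_i$. Therefore
\begin{equation}\label{equ lines}
\varphi^{-1}(\ell_j)=\sigma_j \ \text{ as schemes},\qquad \varphi|_{\sigma_j}=\alpha_j\circ\pi|_{\sigma_j}.
\end{equation}

\begin{prop}\label{prop contract}
Every length two subscheme $\xi\subset \Sigma$ contracted by $\varphi$ is a subscheme of a directrix.
\end{prop}
\begin{proof}
Let $q\in\bbP^{2m+1}$ be the point to which $\xi$ is contracted. If $q\in\ell_j$ for some $j$, then $\xi\subset\sigma_j$ by \eqref{equ lines}.

Suppose instead that two blocks of $q$ are nonzero, say those with indices $i\neq j$. The projections to these blocks are defined at $q$. Hence both $\alpha_i\circ\pi$ and $\alpha_j\circ\pi$ contract $\xi$. The map $\pi$ does not contract $\xi$, because $\varphi$ embeds the fibers of $\pi$. So $\pi$ maps $\xi$ isomorphically onto an effective divisor $D\subset E$ of degree two. This divisor is contained in a fiber of $\alpha_i$ and in a fiber of $\alpha_j$, and for degree reasons it equals both. Thus
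$$M\otimes\eta^i\cong\oO(D)\cong M\otimes \eta^j.$$
As $0<|i-j|\leqslant m<n$, this contradicts Lemma \ref{lem eta}.
\end{proof}

\section{Construction of complete families}\label{sect construction}

We keep Setting \ref{setting}. In view of Proposition \ref{prop contract}, we look for a smooth divisor in $\Sigma$ which meets each directrix only once.

\subsection{A smooth divisor}
Let $o\in E$ be the origin. For $0\leqslant i\leqslant am$, the line bundle $\oO(o)\otimes \eta^i$ has degree one. Let $\theta_i$ be a nonzero section of it, and let $p_i$ be its unique zero, which is simple. Since $\eta$ has order $n>am$, the points $p_0,\ldots,p_{am}$ are distinct.

\begin{prop}\label{prop divisor}
Assume that $a$ is invertible in $k$, or that $m=1$. Then there is a smooth connected divisor
$$X\in |\oO(aZ_0)\otimes\pi^*\oO(o)|$$
such that, for every $j$, the scheme $X\cap\sigma_j$ is the reduced point of $\sigma_j$ over $p_{aj}$.
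\end{prop}
\begin{proof}
Suppose first that $a$ is invertible. Let $X$ be the zero scheme of
\begin{equation}\label{equ fermat}
\sum_{j=0}^m \theta_{aj}\,s_j^{\,a}.
\end{equation}
By \eqref{equ eta}, every term is a section of $\oO(aZ_0)\otimes\pi^*\oO(o)$. On $\sigma_j$ only the $j$-th term survives, and $s_j$ is invertible there. This gives the assertion on $X\cap\sigma_j$.

To check smoothness, trivialize $\eta$ and $\oO(o)$ near a point $x\in E$. Then the $\theta_i$ become functions and the $s_j$ become homogeneous coordinates. A prime denotes the derivative with respect to a local parameter at $x$. At a singular point of $X$ over $x$ we would have
$$\theta_{aj}(x)\,s_j^{\,a-1}=0\quad\text{for all } j,\qquad\qquad \sum_j\theta'_{aj}(x)\,s_j^{\,a}=0. $$
At most one $\theta_{aj}$ vanishes at $x$. So the first set of equations shows that exactly one coordinate $s_j$ is nonzero, and that $x=p_{aj}$. The last equation then gives $\theta_{aj}'(p_{aj})=0$, which is false. Hence $X$ is smooth.

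Suppose next that $m=1$ and $a=0$ in $k$. For $c\in k^*$, let $X$ be the zero scheme of
\begin{equation}\label{equ trinomial}
\theta_0\,s_0^{\,a}+c\,\theta_1\,s_0^{\,a-1}s_1+\theta_a\,s_1^{\,a}.
\end{equation}
Since $a\geqslant 2$, the middle term vanishes on both directrices. So $X$ meets each of them in the stated reduced point, and is smooth at these two points. Elsewhere we use $z=s_1/s_0$, and $X$ has the local equation
$$G=\theta_0+c\,\theta_1z+\theta_az^a.$$
We have $\partial G/\partial z=c\,\theta_1$, so any singular point lies over $p_1$. There $z$ must be a root of $\theta_0(p_1)+\theta_a(p_1)z^a$. Both coefficients are nonzero, so these roots are finite in number, nonzero and independent of $c$. For each of them the remaining condition
$$\theta_0'(p_1)+c\,\theta_1'(p_1)z+\theta_a'(p_1)z^a=0$$
holds for just one value of $c$, as $\theta_1'(p_1)\neq 0$. Hence $X$ is smooth for general $c$.

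In both cases $X\equiv aZ+F$ is an ample divisor on a smooth projective variety of dimension at least two, so it is connected.
\end{proof}

\subsection{Proof of Theorem \ref{intro thm higher}}
Take $X$ as in Proposition \ref{prop divisor}, put $X_b:=t_b(X)$, and consider
\begin{equation}\label{equ family}
\Phi\colon X\times B\to\bbP^{2m+1}\times B,\qquad (x,b)\mapsto (\varphi(t_b(x)),b).
\end{equation}

\smallskip
\noindent\textit{Step 1: $\Phi$ is a closed immersion.}
Since $t_b$ preserves $\sigma_j$, the scheme $X_b\cap\sigma_j=t_b(X\cap\sigma_j)$ has length one. So no length two subscheme of $X_b$ lies in a directrix, and by Proposition \ref{prop contract} none is contracted by $\varphi$. A subscheme contracted by $\Phi$ lies in a fiber over $B$. Hence $\Phi$ contracts no length two subscheme. Its image $\calX\cong X\times B$ is therefore a complete family of smooth connected $m$-folds, with fibers $\varphi(X_b)$.

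\smallskip
\noindent\textit{Step 2: every fiber is nondegenerate.}
The sections in \eqref{equ phi} are linearly independent. So a hyperplane containing $\varphi(X_b)$ would pull back to a divisor in $|H|$ containing $X_b$, and $H(-X_b)$ would have a nonzero section. This is impossible, since $H(-X_b)$ restricts to $\oO(1-a)$ on every fiber of $\pi$, and $a\geqslant 2$.

\smallskip
\noindent\textit{Step 3: the family is nontrivial.}
By \eqref{equ lines} and Proposition \ref{prop divisor},
$$\varphi(X_b)\cap\ell_0=\{\alpha_0(p_0+\bar b)\}.$$
The map $b\mapsto \alpha_0(p_0+\bar b)$ has finite fibers. Hence so does the classifying map of $\calX$.

\smallskip
\noindent\textit{Step 4: numerical invariants.}
By \eqref{equ numerics}, the fibers have degree
$$(Z+2F)^m(aZ+F)=2ma+1.$$
By adjunction, $K_X$ is numerically the restriction of $(a-m-1)Z+F$, which is ample when $a\geqslant m+2$. If $m=1$, then
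$$\deg K_X=\big((a-2)Z+F\big)(aZ+F)=2a-2,$$
so $X$ has genus $a$. \qed

\section{Possible genera and dimensions}\label{sect bounds}

In this section we prove the restrictions of Chang and Ran \cite{CR1,CR2} in the form we need, and combine them with \S\ref{sect construction}.

For a complete family of smooth curves $\calC\subset\bbP^r\times B$, we denote the projections by $\rho\colon\calC\to B$ and $f\colon \calC\to\bbP^r$, and put
$$L:=f^*\oO(1),\qquad K:=\omega_{\calC/B}.$$
From now on $F$ is the class of a fiber of $\rho$ when $B$ is a curve.

\subsection{Two positivity properties}

\begin{lemma}\label{lem L}
If $B$ is a smooth curve and the family is nontrivial, then $L^2>0$.
\end{lemma}
\begin{proof}
Otherwise the image of the integral surface $\calC$ under $f$ is an integral curve. Every fiber of the family is then equal to this curve, so the family is trivial.
\end{proof}

The next lemma is a well-known special case of the positivity theorems of Arakelov and Szpiro \cite{Sz}.

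\begin{lemma}\label{lem K}
If the fibers have genus $g\geqslant 1$, then $K$ is nef.
\end{lemma}
\begin{proof}
On a fiber, $K$ has degree $2g-2\geqslant 0$. For any other integral curve in $\calC$, base change to its normalization reduces us to the case where $B$ is a smooth curve and the given curve is a section $\Gamma$. By adjunction $K\Gamma=-\Gamma^2$, so we must show $\Gamma^2\leqslant 0$.

Embed $\calC$ in its relative Jacobian $J\to B$ so that $\Gamma$ becomes the zero section. Let $\Theta$ be a symmetric relatively ample line bundle on $J$ which is trivial along the zero section. Then $[N]^*\Theta\cong\Theta^{N^2}$ for all $N$. If $A$ is the pullback to $J$ of a sufficiently ample divisor on $B$, then $\Theta+A$ is ample. Hence $[N]^*(\Theta+A)=N^2\Theta+A$ is nef for all $N$, and so $\Theta$ is nef.

The restriction of $\Theta$ to $\calC$ is thus nef, numerically nonzero and orthogonal to $\Gamma$. By the Hodge index theorem, this excludes $\Gamma^2>0$.
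\end{proof}

\subsection{The genus of a complete family of space curves}

\begin{lemma}\label{lem double point}
For a complete family of smooth curves of degree $d$ in $\bbP^3$ over a smooth curve $B$, we have
\begin{equation}\label{equ double point}
(2d-6)L^2=4LK+K^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be the hyperplane class. In the Chow ring of $\bbP^3\times B$ we have $[\calC]=dh^2+hD$, where $D$ is a divisor on $B$ of degree $L^2$. Hence $[\calC]^2=2dL^2$. The normal bundle of $\calC$ is $N=f^*T_{\bbP^3}/T_{\calC/B}$. So $c(N)=(1+L)^4/(1-K)$, and
$$c_2(N)=6L^2+4LK+K^2.$$
The self-intersection formula \cite[Cor.~6.3]{Fu} gives $[\calC]^2=c_2(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm genus}]
For $g\geqslant 2$, apply Theorem \ref{intro thm higher} with $m=1$ and $a=g$.

Conversely, consider a nontrivial complete family of smooth curves of genus $g\leqslant 1$ and degree $d$ in $\bbP^3$. After base change we may assume that $B$ is a smooth curve, and then $L^2>0$ by Lemma \ref{lem L}.

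If $g=0$, then $\calC$ is a $\bbP^1$-bundle over $B$, with $K^2=0$ and $KF=-2$. We can write $L\equiv-\tfrac d2K+eF$ with $e\in\mathbb{Q}$. Then $L^2=2de$ and $LK=-2e$, so $e>0$. Equation \eqref{equ double point} becomes $4e(d-1)(d-2)=0$. So the fibers are lines or conics.

If $g=1$, then $K=\rho^*\lambda$ with $\lambda=\rho_*K$, and $\chi(\oO_\calC)=\deg\lambda$. The bundle $\Omega^1_\calC$ is an extension of $K$ by $\rho^*\omega_B$, so both Chern numbers of $\calC$ vanish. Noether's formula gives $\deg \lambda=0$, i.e.~$K\equiv 0$. Now \eqref{equ double point} forces $d=3$, so the fibers are plane cubics.

In both cases the fibers are degenerate.
\end{proof}

\begin{remark}
One can check \eqref{equ double point} directly for the family \eqref{equ family} with $m=1$ and $a=g$. The orbit map $b\mapsto t_b(x)$ pushes $[B]$ forward to the class $nZ$. It follows that $X\times B\to\Sigma$ has degree $nZX=n$, and
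$$L^2=nH^2=4n,\qquad LK=(2g-2)\,nZH=4n(g-1),\qquad K^2=0.$$
With $d=2g+1$, both sides of \eqref{equ double point} equal $16n(g-1)$.
\end{remark}

\subsection{The dimension of a complete family}

\begin{prop}\label{prop upper}
The base of an effective complete family of smooth curves of genus $g\geqslant 1$ in $\bbP^r$, $r\geqslant 3$, has dimension at most $r-2$.
\end{prop}
\begin{proof}
Suppose not. Passing to a subvariety, we may assume $\dim B=r-1$, so that $\calC$ is integral of dimension $r$. Let $\calP$ be the bundle of relative first order principal parts of $L$. It fits into an exact sequence
$$0\to L\otimes K\to\calP\to L\to 0.$$
Since $f$ embeds every fiber, the evaluation map $\oO_\calC^{\,r+1}\to\calP$ is surjective. Its kernel has rank $r-1$, so the $r$-th Chern class of the kernel vanishes. This says that
$$\sum_{i=0}^r L^i(L+K)^{r-i}=0.$$
Both $L$ and $L+K$ are nef by Lemma \ref{lem K}, so every term of the sum is zero. Consequently
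$$(3L+K)^r=\big(2L+(L+K)\big)^r=0.$$

The line bundle $L\otimes\det\calP$ has class $3L+K$. It is globally generated, and we have just seen that it is not ample. So the morphism which it defines is not finite, and there is an integral curve $\Gamma\subset\calC$ with $(3L+K)\Gamma=0$. By nefness,
$$L\Gamma=K\Gamma=0.$$
In particular $\Gamma$ is not a fiber of $\rho$. After base change to the normalization of $\Gamma$, we get a nontrivial family over a smooth curve, with a section $\Gamma'$ such that $L\Gamma'=0$ and $\Gamma'^2=-K\Gamma'=0$. On this surface $L^2>0$ by Lemma \ref{lem L}. The Hodge index theorem gives $\Gamma'\equiv 0$, which contradicts $\Gamma' F=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm dim}]
By Proposition \ref{prop upper}, it remains to construct a family of dimension $r-2$. Let $V_i$ be the space of binary forms of degree $i$, and let $\bbP(V_i)$ be its space of lines. Put $T=\bbP(V_{r-3})$. Multiplication of forms defines a morphism
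$$\mu\colon\bbP(V_3)\times T\to\bbP(V_r),$$
and for each $u\in T$ the map $\mu_u\colon\bbP^3\to\bbP^r$ is a linear embedding. The image of $\mu_u$ determines $u$, which is the greatest common divisor of the forms in that image.

Let $\{C_b\}_{b\in B}$ be the family of Theorem \ref{intro thm genus} in $\bbP(V_3)$, over an elliptic curve $B$. The curves $\mu_u(C_b)$ form a complete family of smooth non-planar curves of genus $g$ and degree $2g+1$ over $B\times T$. This base has dimension $r-2$.

Since $C_b$ is nondegenerate, the span of $\mu_u(C_b)$ is the image of $\mu_u$. So the curve $\mu_u(C_b)$ determines $u$, and hence $C_b$, which in turn determines $b$ up to finitely many choices. The classifying map is therefore finite.
\end{proof}

\end{document}
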